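# Base extension of ordinary abelian varieties from Tate modules alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marseglia showed that Deligne's equivalence turns base extension of ordinary abelian varieties over finite fields into restriction of scalars on modules over Frobenius orders. We give a short, complete proof that stays in characteristic $p$. We choose one vector in the Tate module of each simple ordinary abelian variety over $\overline{\mathbb F}_p$, up to isogeny. The lattice of an arbitrary ordinary variety is then the saturation of the group generated by the images of these vectors. No finite field enters this definition, so compatibility with base extension is immediate. Deligne's equivalence on each isogeny class is proved along the way. The proof covers every ordinary isogeny class and applies to Deligne's own functor.

## 1. Introduction

### Notation

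Let $k=\overline{\mathbb F}_p$; all finite fields are subfields of $k$. A *lattice* is a free $\mathbb Z$-module of finite rank. For an abelian variety $A$ over $\mathbb F_q$, put $\bar A=A\otimes k$ and $A_r=A\otimes\mathbb F_{q^r}$. Let $\pi_A$ and $v_A=q/\pi_A$ be its Frobenius and Verschiebung endomorphisms.

Let $H$ be the characteristic polynomial of Frobenius of an ordinary abelian variety over $\mathbb F_q$. Let $H_r$ be the monic polynomial whose roots are the $r$-th powers of the roots of $H$. Put $\mathcal R_q=\mathbb Z[x,y]/(xy-q)$. We use three categories.

- $\mathrm{AV}(H)$ consists of the abelian varieties over $\mathbb F_q$ with characteristic polynomial $H$.
- $\mathcal M(H)$ consists of the pairs $(T,F)$, where $T$ is a lattice, $F\in\operatorname{End}(T)$ is semisimple over $\mathbb Q$ with characteristic polynomial $H$, and $V=qF^{-1}$ preserves $T$.
- $\mathcal N(H)$ consists of the $\mathcal R_q$-modules obtained from these pairs by letting $x,y$ act as $F,V$.

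A map commuting with $F$ commutes with $V$. So the obvious functor $\mathcal G:\mathcal M(H)\to\mathcal N(H)$ is an isomorphism of categories.

Suppose $H=h^t$ with $h$ squarefree. Put $K_h=\mathbb Q[x]/(h)$, $\alpha_h=x\bmod h$ and $R_h=\mathbb Z[\alpha_h,q/\alpha_h]$. A $\mathbb Q[x]$-module is semisimple with characteristic polynomial $h^t$ exactly when it is isomorphic to $K_h^t$. Hence $\mathcal N(h^t)$ is Marseglia's category $\mathcal B(h,t)$ of finitely generated torsion-free $R_h$-modules of rank $t$.

Finally, put $\mathcal E_1(T,F)=(T,F^r)$, and let $\rho^*$ be restriction of scalars along
$$\rho:\mathcal R_{q^r}\to\mathcal R_q,\qquad x\mapsto x^r,\quad y\mapsto y^r .$$

**Theorem.** *There are functors $\mathcal F_q:\mathrm{AV}(H)\to\mathcal M(H)$, defined for all $q$ and $H$ at once, with the following properties. Deligne's functors are one possible choice.*

**(a)** *For every $r\ge1$ this diagram commutes:*
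$$
\begin{array}{ccccc}
\mathrm{AV}(H)&\xrightarrow{\ \mathcal F_q\ }&\mathcal M(H)&\xrightarrow{\ \mathcal G\ }&\mathcal N(H)\\[2pt]
\big\downarrow{\scriptstyle -\otimes\mathbb F_{q^r}}&&\big\downarrow{\scriptstyle\mathcal E_1}&&\big\downarrow{\scriptstyle\rho^*}\\[2pt]
\mathrm{AV}(H_r)&\xrightarrow{\ \mathcal F_{q^r}\ }&\mathcal M(H_r)&\xrightarrow{\ \mathcal G\ }&\mathcal N(H_r).
\end{array}
$$

**(b)** *Let $H=h^t$ with $h$ irreducible. Then $h_r=g^s$ with $g$ irreducible. Embed $K_g$ in $K_h$ by $\alpha_g\mapsto\alpha_h^r$. Then $1,\alpha_h,\dots,\alpha_h^{s-1}$ is a $K_g$-basis of $K_h$; let $c:K_h\to K_g^s$ be the coordinate map. The right vertical arrow is naturally isomorphic to*
$$\mathcal E_2:\mathcal B(h,t)\to\mathcal B(g,st),\qquad (M\subset K_h^t)\longmapsto (c^{\oplus t}(M)\subset K_g^{st}),$$
*which acts on morphisms by conjugation with $c^{\oplus t}$. Here $R_g=\mathbb Z[\alpha_g,q^r/\alpha_g]$.*

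**(c)** *The horizontal arrows are equivalences.*

The map $c$ is the map $\psi\circ\varphi^{-1}$ of [M, §4]. So (a) and (b) contain the main results of [M], namely Theorem 4.1 ($t=1$) and Corollary 4.2 (all $t$). Part (c) is the background that [M] quotes. It also shows that our $\mathcal M(H)$ is the essential image of $\mathrm{AV}(H)$, as in [M].

### Previous work

Deligne [D] defines $\mathcal F_q(A)$ as the singular homology of the Serre–Tate canonical lift of $A$, using an embedding $W(k)\hookrightarrow\mathbb C$. He proves that this functor is an equivalence. Marseglia [M] quotes this theorem and the module description in [M2]. He asserts that $\mathcal F_{q^r}(A_r)=(T,F^r)$, which is a property of Deligne's construction. He then treats the right square through a presentation of $K_h$ over $K_g$. The functor $\mathcal E_1$ also appears in Goresky–Tai [GT, §1].

Centeleghe and Stix [CS] reprove Deligne's equivalence without lifting. They use Gorenstein orders, Dieudonné modules, specially constructed representing varieties and Morita theory. Related equivalences, also using Dieudonné modules, are due to Bergström–Karemaker–Marseglia [BKM] and Rybakov [Ry]. These constructions make choices over one fixed finite field, and independent choices over $\mathbb F_q$ and $\mathbb F_{q^r}$ need not satisfy (a); see §6. The simplest earlier proof of the Theorem that I know is the one through [D] and [M].

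### What is new

The contribution is the proof, in particular the definition (1) of the lattice in §4. The argument printed in [M] is only a few sentences long, because the work lies in the construction and the theorems behind it. What is simplified here is that complete chain.

| Step | Proof through [D] and [M] | This proof |
|---|---|---|
| The lattice | Serre–Tate deformation theory, algebraization, an embedding into $\mathbb C$, singular homology | A saturated subgroup of the Tate module |
| Left square | Compatibility of the canonical lifts and the complex embeddings | $A$ and $A_r$ have the same Tate module |
| Right square | A tower of fields; restricted to pure powers [M, Remark 4.3] | A check on $x$ and $y$, for every $H$ |
| Equivalences | Quoted from [D] and [M2] | Proved in §5 |

Several ingredients are classical. The two-part Tate module at $p$ and the method of §5 follow Deligne [D]. The use of lattices in Tate modules to describe isogenous varieties goes back to Tate [T] and Waterhouse [W]. The commutativity obtained in the Lemma of §4 is also known [W, Chapter 7].

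### Results used

We use textbook facts on abelian varieties [Mu]: Poincaré reducibility, the structure of torsion, quotients by finite subgroup schemes and Cartier duality. We also use that Frobenius is semisimple, with eigenvalues of absolute value $\sqrt q$. Beyond these we use two theorems.

- **Tate's theorem** [T, Main Theorem]. For $A,A'$ over $\mathbb F_q$ and a prime $\ell\ne p$, the group $\operatorname{Hom}(A,A')\otimes\mathbb Z_\ell$ maps isomorphically onto the $\mathbb Z_\ell$-linear maps $T_\ell A\to T_\ell A'$ that commute with Frobenius.
- **The Albert–Brauer–Hasse–Noether theorem** [Re, Theorem 32.11]. A central simple algebra over a number field that splits at every place is split.

Both are already ingredients of the Honda–Tate theory used in [M]. So the lifting theory is removed, and no new theorem is assumed in its place.

## 2. The full Tate module

Let $\Gamma=\mathbb Q/\mathbb Z\times\mu_{p^\infty}$. It is the union of the finite group schemes $\Gamma[n]$, all defined over $\mathbb F_p$. For an ordinary abelian variety $X$ of dimension $d$ over $k$, put
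$$\Lambda(X)=\operatorname{Hom}_k(\Gamma,X)=\Lambda'\oplus\Lambda'',$$
where $\Lambda'=\operatorname{Hom}_k(\mathbb Q/\mathbb Z,X)$ and $\Lambda''=\operatorname{Hom}_k(\mu_{p^\infty},X)$. Homomorphisms of varieties act by composition.

Since $X$ is ordinary, its torsion is isomorphic to
$$\bigoplus_{\ell\ne p}(\mathbb Q_\ell/\mathbb Z_\ell)^{2d}\times(\mathbb Q_p/\mathbb Z_p)^d\times\mu_{p^\infty}^d .$$
This has three consequences.

**(Λ1)** The module $\Lambda(X)=\prod_\ell\Lambda_\ell$ is free of rank $2d$ over $\widehat{\mathbb Z}$, and $\Lambda_\ell=T_\ell X$ for $\ell\neq p$. Restriction identifies $\Lambda(X)/n$ with $\operatorname{Hom}(\Gamma[n],X[n])$.

**(Λ2)** The map $G\mapsto\operatorname{Hom}(\Gamma[n],G)$ is a bijection from the subgroup schemes of $X[n]$ to the groups $P'\oplus P''$ with $P'\subset\Lambda'/n$ and $P''\subset\Lambda''/n$.

Indeed, $G$ is the product of its étale and connected parts. The claim is clear for the étale part, and follows from Cartier duality for the connected part.

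**(Λ3)** If $f:X\to Y$ maps $\Lambda(X)$ into $n\Lambda(Y)$, then $f$ is divisible by $n$. If $f$ is defined over $\mathbb F_q$, so is $f/n$.

Indeed, $\ker f\cap X[n]$ corresponds under (Λ2) to all of $\Lambda(X)/n$. So $f$ kills $X[n]$ and factors through multiplication by $n$.

**Definition.** A *lattice functor* assigns to each ordinary $X$ over $k$ a lattice $T(X)\subset\Lambda(X)$ with $T(X)\otimes\widehat{\mathbb Z}=\Lambda(X)$, such that $fT(X)\subset T(Y)$ for every homomorphism $f:X\to Y$.

Given a lattice functor, define
$$\mathcal F_q(A)=(T(\bar A),\pi_A)\qquad\text{for }A\in\mathrm{AV}(H).$$
This pair lies in $\mathcal M(H)$, because $T(\bar A)\otimes\mathbb Z_\ell=T_\ell A$ for $\ell\ne p$, and $v_A$ supplies $V$.

We prove (a), (b) and (c) for every lattice functor. In §4 we construct one, and in §6 we check that Deligne's functor is one.

## 3. Proof of (a) and (b)

**(a)** The varieties $A$ and $A_r$ have the same base change to $k$, and hence the same lattice. Also $\pi_{A_r}=\pi_A^r$, since both raise coordinates to the power $q^r$. A homomorphism and its base extension induce the same map over $k$. So the left square commutes.

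Both routes around the right square send $(T,F)$ to the lattice $T$ with $x,y$ acting as $F^r,V^r$. Both leave morphisms unchanged. So the right square commutes.

**(b)** Let $g$ be the minimal polynomial of $\alpha_h^r$, and put $s=[K_h:K_g]$. Since $K_h=K_g[\alpha_h]$, the stated powers form a basis, and $c$ is a $K_g$-linear isomorphism. The characteristic polynomial of $\alpha_h^r$ on $K_h\cong K_g^s$ is therefore both $h_r$ and $g^s$.

The map $\rho$ induces the inclusion $R_g\subset R_h$. So $c^{\oplus t}$ is an $R_g$-linear isomorphism $\rho^*M\to\mathcal E_2(M)$. It is natural by the definition of $\mathcal E_2$ on morphisms. ∎

## 4. Construction of the lattice

**Lemma.** *Let $B$ be a simple ordinary abelian variety over $k$, and put $O=\operatorname{End}(B)$. There is a vector $\xi_B\in\Lambda(B)$ such that the map $O\otimes\widehat{\mathbb Z}\to\Lambda(B)$, $a\mapsto a\xi_B$, is injective with finite cokernel.*

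*Proof.* Choose a model of $B$ over a field $\mathbb F_q$ over which all its endomorphisms are defined, and let $\pi$ be its Frobenius. Then $D=O\otimes\mathbb Q$ is a division algebra, and $K=\mathbb Q(\pi)$ is a central subfield.

The characteristic polynomial of $\pi$ is the $e$-th power of its minimal polynomial, where $e[K:\mathbb Q]=2\dim B$. So for $\ell\neq p$ the module $T_\ell B\otimes\mathbb Q$ is free of rank $e$ over $K\otimes\mathbb Q_\ell$. Tate's theorem gives $D\otimes\mathbb Q_\ell\cong M_e(K\otimes\mathbb Q_\ell)$. Hence $D$ has centre $K$ and $\dim_KD=e^2$.

Now let $\ell$ be any prime, possibly $p$. By (Λ3), $O/\ell$ acts faithfully on $\Lambda_\ell/\ell$. Hence $O\otimes\mathbb Z_\ell$ acts faithfully on $\Lambda_\ell$. Decompose along the places of $K$:
$$\Lambda_\ell\otimes\mathbb Q=\bigoplus_{w\mid\ell}U_w .$$
Then $D\otimes_KK_w$ embeds in $\operatorname{End}_{K_w}(U_w)$, so $\dim_{K_w}U_w\ge e$. On the other hand,
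$$\sum_{w\mid\ell}[K_w:\mathbb Q_\ell]\dim_{K_w}U_w=2\dim B=e\sum_{w\mid\ell}[K_w:\mathbb Q_\ell].$$
So every $U_w$ has dimension $e$, and each embedding is an isomorphism. Thus $D$ splits at every finite place.

A real place of $K$ would force $\pi^2=q$. This is impossible, because $\pi$ is injective on $B(k)$ and $B(k)$ has a point of order $p$. So $D$ splits everywhere, and $e=1$ by Albert–Brauer–Hasse–Noether.

Therefore $O$ is an order in $K$, and $\Lambda_\ell\otimes\mathbb Q$ is free of rank one over $K\otimes\mathbb Q_\ell$ for every $\ell$. Choose a generator $\xi_\ell$ lying in $\Lambda_\ell$. For almost all $\ell$, the ring $O\otimes\mathbb Z_\ell$ is a product of discrete valuation rings. For these $\ell$ the module $\Lambda_\ell$ is itself free of rank one, and we choose $\xi_\ell$ to generate it. Take $\xi_B=(\xi_\ell)_\ell$. ∎

Choose one $B$ in each isogeny class of simple ordinary abelian varieties over $k$, together with a vector $\xi_B$ as in the Lemma. For ordinary $X$ over $k$, define
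$$
T(X)=\Big\{u\in\Lambda(X)\ :\ nu\in\sum_B\operatorname{Hom}(B,X)\,\xi_B\ \text{ for some }n\ge1\Big\}.\tag{1}
$$

**Proposition.** *Formula (1) defines a lattice functor.*

*Proof.* Homomorphisms clearly preserve these subgroups. Put $S=\bigoplus_B\operatorname{Hom}(B,X)$. This is a lattice, since only finitely many $B$ contribute. Consider the $\widehat{\mathbb Z}$-linear map
$$\theta_X:S\otimes\widehat{\mathbb Z}\to\Lambda(X),\qquad (f_B)_B\mapsto\sum_Bf_B\,\xi_B .$$
It is a natural transformation between additive functors of $X$.

By the Lemma, $\theta_X\otimes\mathbb Q$ is bijective when $X$ is one of the chosen $B$. It is therefore bijective for products of these, and for varieties isogenous to such products. By Poincaré reducibility this covers every ordinary $X$. Since both modules are free of finite rank over $\widehat{\mathbb Z}$, we may use $\theta_X$ to write
$$S\otimes\widehat{\mathbb Z}\ \subset\ \Lambda(X)\ \subset\ N^{-1}S\otimes\widehat{\mathbb Z}$$
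for some $N\ge1$.

The quotient of the two outer groups is $N^{-1}S/S$. Hence $\Lambda(X)=L\otimes\widehat{\mathbb Z}$ for a lattice $L$ with $S\subset L\subset N^{-1}S$. Since $\widehat{\mathbb Z}/\mathbb Z$ is torsion-free, $L$ is saturated in $\Lambda(X)$. It contains $S$ with finite index, so $L=T(X)$. ∎

## 5. Proof of (c)

We already know that $\mathcal G$ is an isomorphism of categories. It remains to treat $\mathcal F_q$, for an arbitrary lattice functor.

**Full faithfulness.** Consider the map of lattices
$$\operatorname{Hom}(A,A')\to\operatorname{Hom}(\mathcal F_qA,\mathcal F_qA').$$
By Tate's theorem it becomes bijective after tensoring with $\mathbb Z_\ell$, for a prime $\ell\ne p$. So it is injective with finite cokernel. Given $\phi$ in the target, write $n\phi=\mathcal F_q(f)$. By (Λ3), $f=nf'$ with $f'$ defined over $\mathbb F_q$. Then $\phi=\mathcal F_q(f')$.

**Essential surjectivity.** Let $(L,F)\in\mathcal M(H)$. By the hypothesis on $H$ there is some $A\in\mathrm{AV}(H)$. Write $T,\Lambda,\pi,v$ for $T(\bar A),\Lambda(\bar A),\pi_A,v_A$. Semisimple rational operators with the same characteristic polynomial are conjugate. So, after scaling, we may assume that $nT\subset L\subset T$ and $F=\pi|_L$. The group
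$$P=L/nT\ \subset\ T/nT=\Lambda/n$$
is stable under $\pi$ and $v$. We show that it comes from a subgroup scheme of $A$.

The automorphism $\sigma:a\mapsto a^q$ of $k$ acts on $\Lambda=\operatorname{Hom}_k(\Gamma,\bar A)$. For $u\in\Lambda$ we have $\pi\circ u=\sigma(u)\circ\pi_\Gamma$; in coordinates this says $u(z)^q=\sigma(u)(z^q)$. The Frobenius $\pi_\Gamma$ is the identity on $\mathbb Q/\mathbb Z$ and multiplication by $q$ on $\mu_{p^\infty}$. Hence
$$
\pi=\sigma\ \text{ on }\Lambda',\qquad\qquad \pi=q\sigma\ \text{ and }\ v=\sigma^{-1}\ \text{ on }\Lambda''.\tag{2}
$$

So $\pi$ is an automorphism of the finite group $\Lambda'/n$, and is nilpotent on the finite $p$-group $\Lambda''/n$. A suitable power of $\pi$ is therefore the projection onto $\Lambda'/n$, which gives $P=P'\oplus P''$. By (2), $\sigma P'\subset P'$ and $\sigma^{-1}P''\subset P''$. As these groups are finite, $\sigma P=P$.

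By (Λ2), $P$ corresponds to a unique subgroup scheme $G\subset\bar A[n]$. By uniqueness $\sigma G=G$, so $G$ descends to $\mathbb F_q$.

Let $f:A\to A'=A/G$ be the quotient map, and let $j:A'\to A$ be the isogeny with $jf=n$. Then $A'\in\mathrm{AV}(H)$, and $j$ is injective on $T(\bar A')$ because $fj=n$. For $u\in T$ we have
$$u\in L\iff u(\Gamma[n])\subset G\iff fu\in nT(\bar A')\iff u\in jT(\bar A').$$
The first step is the definition of $G$. The second is (Λ1) for $\bar A'$. The third follows by applying $j$. So $j$ induces an isomorphism $\mathcal F_q(A')\cong(L,F)$. ∎

## 6. Deligne's functor

It remains to justify the statement that Deligne's functors are a possible choice. Only their definition is needed.

Deligne fixes an embedding $W(k)\hookrightarrow\mathbb C$ and puts $T_{\rm Del}(X)=H_1(X^\#(\mathbb C),\mathbb Z)$, where $X^\#$ is the canonical lift of $X$ to $W(k)$. His functor is $A\mapsto(T_{\rm Del}(\bar A),\pi_A)$.

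By the definition of the canonical lift, its torsion is, functorially in $X$, the product of the lifts of the étale and multiplicative parts of the torsion of $X$. That is, it equals
$$(\Lambda'\otimes\mathbb Q/\mathbb Z)\times(\Lambda''\otimes_{\mathbb Z_p}\mu_{p^\infty})$$
over $W(k)$. Take complex points, and identify $\mu_{p^\infty}(\mathbb C)$ with $\mathbb Q_p/\mathbb Z_p$ by the exponential. Applying $\operatorname{Hom}(\mathbb Q/\mathbb Z,-)$ then gives a natural isomorphism
$$T_{\rm Del}(X)\otimes\widehat{\mathbb Z}\cong\Lambda'\oplus\Lambda''=\Lambda(X).$$
So $T_{\rm Del}$ is a lattice functor, and §§3 and 5 apply to it. This completes the proof of the Theorem. ∎

**Remark.** Part (a) fails for arbitrary equivalences in the two rows. Take $q=4$, $r=2$ and $h=x^2-x+4$, so that $g=h_2=x^2+7x+16$. Since $\alpha_h^2=\alpha_h-4$, both $R_g$ and $R_h$ are the maximal order of $\mathbb Q(\sqrt{-15})$, which has class number two. Compose the bottom equivalence with tensoring by a nonprincipal ideal. The result is still an equivalence, but the diagram no longer commutes, even on isomorphism classes. Formula (1) avoids this problem by making all choices once, over $k$.
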